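# The Komar mass density of radiating cylindrical spacetimes and the global stability of the Levi-Civita metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Racskó and Gergely parametrized the static Levi-Civita spacetime by its Komar mass density $\mu_K$, computed in the Einstein–Rosen frame. We extend this characterization to cylindrical gravitational waves with both polarizations and arbitrary amplitude. First we identify $\mu_K$ as the static value of a frame independent scalar $\mu\geq-1/8$. Then we solve the nonlinear Cauchy problem with a singular axis for every $\mu_K>-1/8$. The only condition at the singularity is that the C-energy relative to the background be finite and conserved. The solution is unique and global, and $\mu$ equals $\mu_K$ on the axis at all times. The relative energy is radiated away completely, and the metric returns to the Levi-Civita metric with the same $\mu_K$. For localized data we obtain the optimal decay exponents up to an arbitrarily small loss.

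## 1. Introduction

Cylindrical symmetry is among the simplest settings in which the vacuum Einstein equations allow radiation. Einstein and Rosen found the waves with one polarization [1]. Kompaneets, and Jordan, Ehlers and Kundt, added the second [2], which makes the evolution nonlinear. Thorne's C-energy [3] measures the energy of these waves.

The static member of the class is the Levi-Civita spacetime, the field of an infinite line source. Its Komar mass per unit length was computed in the Weyl frame in Ref. [4]. Racskó and Gergely [5] compared several frames and showed that the Einstein–Rosen value $\mu_K\geq-1/8$ labels the metrics without double coverage. They also pointed to these metrics as strong field backgrounds for cylindrical waves. Their analysis is static, and they regard the density as frame dependent. This leaves open whether $\mu_K$ has any meaning once strong waves hit the singularity.

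For a regular axis, where $\mu_K=0$, the dynamics is well understood. Christodoulou and Tahvildar-Zadeh proved regularity and decay of large radial wave maps [6]. Berger, Chruściel and Moncrief applied this to cylindrical spacetimes [7], and Nahas proved scattering [8]. Large wave maps into the hyperbolic plane are also understood without symmetry [9]. All these theorems concern maps of finite energy, whereas the Levi-Civita map has logarithmically divergent energy, both at the axis and at infinity.

On the Levi-Civita background, exact one- and two-soliton solutions have been constructed [10]. Linear perturbations that break the symmetry have also been studied [11]. We know of no global existence or decay theorem for general nonlinear waves on this background, even of small amplitude. Here we prove one for all amplitudes.

Sec. 2 recalls the field equations. In Sec. 3 we define the dynamical Komar mass density and the relative energy, and state the theorem. In Sec. 4 we show that energy can neither concentrate on the axis nor remain near it. This is the central step, and a single argument gives both statements. Sec. 5 contains global existence and uniqueness, and Sec. 6 the late time behaviour. We discuss the results in Sec. 7. Three technical proofs are deferred to the Appendices.

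We set $G=c=1$. Coordinate subscripts denote derivatives.

## 2. Preliminaries

We consider vacuum metrics with an orthogonally transitive cylindrical symmetry, in the canonical form
$$ds^2=N^2(-dt^2+dr^2)+X(d\psi+W\,dZ)^2+r^2X^{-1}dZ^2 .\tag{1}$$
Here $N,X,W$ depend on $t$ and $r>0$. We write $u=t-r$ and $v=t+r$. In the parametrization of Ref. [5], the Levi-Civita metric has
$$N=N_0r^{2\mu_K},\qquad X=r^\kappa,\qquad W=0,\qquad \kappa=1+\sqrt{1+8\mu_K},\tag{2}$$
where the constant $N_0$ accounts for the conicity. We assume $\mu_K>-1/8$, that is, $\kappa>1$.

The twist potential is defined by $\omega_t=X^2W_r/r$ and $\omega_r=X^2W_t/r$. The vacuum equations [2,7] state that $\Phi=(X,\omega)$ is a radial wave map from $\mathbb R^{1+2}$ into the hyperbolic plane with metric $(dX^2+d\omega^2)/X^2$, and that $K=\ln(N\sqrt X)$ obeys
$$K_r=\tfrac r4\left(|\Phi_t|^2+|\Phi_r|^2\right),\qquad K_t=\tfrac r2\langle\Phi_t,\Phi_r\rangle .\tag{3}$$

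The background runs along a geodesic of the target. We use Fermi coordinates around it,
$$X=\frac{e^\theta}{\cosh\rho},\qquad \omega=e^\theta\tanh\rho,\qquad \theta=\kappa\ln r+\phi,$$
in which the target metric is $d\rho^2+\cosh^2\!\rho\,d\theta^2$. With $\Box=\partial_t^2-\partial_r^2-r^{-1}\partial_r$ and $Q(a,b)=a_tb_t-a_rb_r$, the equations are
$$\Box\rho=\sinh\rho\cosh\rho\;Q(\theta,\theta),\qquad \Box\phi=-2\tanh\rho\;Q(\rho,\theta).\tag{4}$$

## 3. The Komar mass density in the presence of waves

In this section we introduce the quantities in terms of which the result is stated.

### 3.1 A frame independent definition

The Komar integral of $\partial_t$ over a cylinder of constant $t$ and $r$, per unit $Z$, is $rN_r/2N$. Since $|\nabla r|=1/N$, it equals
$$\mu=-\frac r2\,\frac{\nabla r\cdot\nabla\ln|\nabla r|}{|\nabla r|^2},\qquad r=|\partial_\psi\wedge\partial_Z| .\tag{5}$$
A change of basis of the two Killing vectors multiplies $r$ by a constant, which leaves (5) unchanged. Thus $\mu$ is a scalar determined by the metric and its symmetry group. It requires no timelike Killing vector. For the Levi-Civita metric it equals $\mu_K$ in every frame.

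Eq. (3) gives
$$1+8\mu=\left(\frac{rX_r}{X}-1\right)^2+\frac{r^2}{X^2}\left(X_t^2+\omega_t^2+\omega_r^2\right).$$
Hence the static bound $\mu\geq-1/8$ holds at every point of every vacuum metric (1).

### 3.2 Relative C-energy

We subtract the divergent energy of the background, as is done for harmonic maps with prescribed singularities [12]. Define the $\mathbb R^3$-valued one-form $\Theta=(d\rho,\,d\phi,\,\sinh\rho\,d\theta)$ and
$$e=\tfrac12\left(|\Theta_t|^2+|\Theta_r|^2\right),\qquad \mathcal E(t,r)=\int_0^re\,r'dr',\qquad E=\mathcal E(t,\infty).$$
The relative energy $E$ is nonnegative and vanishes only for Levi-Civita data.

A timelike singularity requires a boundary condition. By a *solution* on $[0,T)$ we mean a pair $(\phi,\rho)$ that is $C^1$ for $r>0$, satisfies (4) in the sense of distributions, and has *finite and constant* $E$. By (4), the mixed derivatives $\phi_{uv}$ and $\rho_{uv}$ are then continuous, which justifies the calculations along null rays below.

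Let $\alpha=\sqrt r\,|\Theta_v|$ and $\beta=\sqrt r\,|\Theta_u|$. The wave map equation $D_u\Phi_v=(\Phi_v-\Phi_u)/4r$ implies
$$\partial_u(r|\Phi_v|^2)=-\partial_v(r|\Phi_u|^2)=-\tfrac12\langle\Phi_u,\Phi_v\rangle .$$
We insert $r|\Phi_v|^2=\alpha^2+\kappa\phi_v+\kappa^2/4r$ and $r|\Phi_u|^2=\beta^2-\kappa\phi_u+\kappa^2/4r$, and use the equation for $\phi$. This gives
$$\partial_u\alpha^2=-\partial_v\beta^2=-\tfrac12\Theta_u\cdot\Theta_v+\kappa\tanh\rho\,(\rho_u\theta_v+\rho_v\theta_u).\tag{6}$$
The first equality is local energy conservation. The time-integrated flux vanishes along a sequence of radii tending to infinity, and $E$ is constant. Therefore
$$\mathcal E_v=\alpha^2,\qquad \mathcal E_u=-\beta^2,\qquad 0\leq\mathcal E\leq E.\tag{7}$$
With $\Lambda=\kappa+\frac12$, Eq. (6) also gives
$$|\alpha_u|\leq\frac{\Lambda\beta}{v-u},\qquad |\beta_v|\leq\frac{\Lambda\alpha}{v-u}.\tag{8}$$

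Applying the Cauchy–Schwarz inequality to $\kappa\,dr/r=d\theta-d\phi$ yields the first of the bounds
$$\kappa|\tanh\rho|\leq\min\left(2\sqrt r\,\alpha,\;2\sqrt r\,\beta,\;r|\Theta_r|\right),\qquad \kappa\ln\cosh\rho\leq\mathcal E.\tag{9}$$
The first bound shows that $\rho\to0$ along a sequence $r\to0$, and that $\kappa|\rho_r\tanh\rho|\leq re$. Integration gives the second. In particular, $\rho$ is bounded in terms of $E$.

Finally, Eqs. (3) and (5) become
$$N=N_0\,r^{2\mu_K}\sqrt{\cosh\rho}\;e^{[\mathcal E+(\kappa-1)\phi]/2},\tag{10}$$
$$4(\mu-\mu_K)=r^2e+r\left[(\kappa-1)\phi_r+\rho_r\tanh\rho\right].\tag{11}$$

### 3.3 A dual variable

The energy controls only the derivatives of $\phi$. We therefore replace $\phi$ by
$$\chi=\frac1r\int_0^r\phi_t\cosh^2\!\rho\;r'dr' .$$
It satisfies
$$p:=\chi_r+\frac\chi r=\phi_t\cosh^2\!\rho,\qquad \chi_t=\phi_r+\theta_r\sinh^2\!\rho,\qquad |\chi|\leq C\sqrt{\mathcal E}.$$
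The formula for $\chi_t$ is the integrated $\phi$ equation. The axis does not contribute, because on bounded time intervals
$$\int r^2e\,dt\to0\quad\text{along a sequence }r\to0 .\tag{12}$$

Put $L_k=-\partial_r^2-r^{-1}\partial_r+k^2r^{-2}$. For $Y=(\rho,\chi)$, the system (4) becomes
$$\begin{aligned}\rho_{tt}+L_\kappa\rho&=\frac{\kappa^2\rho}{r^2}-\frac{\sinh\rho}{\cosh^3\rho}\left[\left(\chi_t+\frac\kappa r\right)^2-p^2\right],\\ \chi_{tt}+L_1\chi&=2\tanh\rho\left[\rho_t\left(\chi_t+\frac\kappa r\right)-\rho_rp\right].\end{aligned}\tag{13}$$
Both fields now see a repulsive potential.

Let $\Psi_\pm=(\rho_t\pm\rho_r,\ \chi_t\pm p,\ \rho/r)$. By (9), $\sqrt r|\Psi_+|$ is comparable to $\alpha$, and $\sqrt r|\Psi_-|$ to $\beta$. The right side of (13) has the form
$$F=\frac\rho r\,\ell_\rho(\Psi_+,\Psi_-)+\rho\,b_\rho(\Psi_+,\Psi_-),\tag{14}$$
where $\ell_\rho$ is linear, $b_\rho$ is bilinear, and both are smooth in $\rho$.

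We write $L^2=L^2(r\,dr)$ and $H=\{w:\ w_r,\,w/r\in L^2\}$, so that $\|w\|_\infty\leq\|w\|_H$. The energy space $\mathcal H$ has the norm $\|Y\|_H+\|Y_t\|_{L^2}$. Every solution is bounded in $\mathcal H$, by Hardy's inequality $\|\chi/r\|_{L^2}\leq\|p\|_{L^2}$. The subspace with one more derivative is
$$\mathcal D=\{(Y,Y_t)\in\mathcal H:\ L_\kappa\rho,\ L_1\chi\in L^2,\ Y_t\in H\}.$$

### 3.4 The stability theorem

We call initial data *admissible* if they belong to $\mathcal D$ and $e=O(r^{-2-2\gamma})$ as $r\to\infty$, for some $\gamma\in(0,\frac12)$. Adding constants to $\phi$ and $W$ amounts to a linear change of the Killing coordinates. We use this freedom to make both vanish at spatial infinity.

We call data *localized* if $X,W,X_t,W_t$ are smooth and agree with (2) outside a compact subset of $(0,\infty)$. We then choose $\omega=0$ near the axis. At large $r$ both $r^\kappa\sinh\rho$ and $r\chi$ are constant and $Y_t=0$, so localized data are admissible.

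The deviation from the background is measured by $\mathcal E$ and by
$$\Delta=\left|\ln\frac X{r^\kappa}\right|+\frac{X|W|}r+\left|\ln\frac N{N_0r^{2\mu_K}}-\frac{\mathcal E}2\right| .$$

**Theorem.** *Let $\mu_K>-1/8$. Admissible data of any energy have exactly one solution, and it exists for all $t\geq0$. There are constants $C,\delta>0$, depending on $\mu_K$ and the data, such that the following hold.*

(a) *$|\mu-\mu_K|\leq Cr$ everywhere. As $t\to\infty$, $\mu\to\mu_K$ uniformly on bounded ranges of $r$.*

(b) *$\Delta\leq C(1+v)^{-\delta/4}$ everywhere, and $\mathcal E\leq Cu^{-\delta}$ for $u\geq1$.*

(c) *There is a solution $Y^+$ of the linearized equations, Eq. (13) with $F=0$, such that $\|Y-Y^+\|_{\mathcal H}\to0$ as $t\to\infty$.*

(d) *For localized data the metric is smooth for $r>0$. For every $\epsilon>0$ and $u\geq1$,*
$$\Delta\leq C_\epsilon\,v^{-1/2}u^{-1/2+\epsilon},\qquad \mathcal E\leq C_\epsilon\,u^{-2+\epsilon}.$$
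*In general neither bound holds with $\epsilon<0$.*

Below, constants implied by $\lesssim$ may depend on $\kappa$ and on the data, and on $T$ when $T$ is finite.

## 4. Energy flow near the singular axis

In this section we derive estimates valid for any solution. We start from a scale invariant statement, proved in Appendix A.

**Lemma 1.** *There is $\lambda=\lambda(\kappa,E)\in(0,1)$ with the following property. Every triangle $\{a\leq u<v\leq b\}$ in the domain of a solution contains a point at which*
$$v-u\geq\lambda(b-a),\qquad \mathcal E\leq\tfrac14\,\mathcal E|_{u=a,\,v=b}.$$

Inequalities of the type (8) are the classical means of excluding energy from self-similar regions [6,13]. We use them quantitatively and combine them with Lemma 1, in the manner of the hole-filling method of elliptic theory [14]. The inequalities are invariant under Möbius transformations acting simultaneously on $u$ and $v$. For this reason timelike infinity can be treated like a point of the axis.

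**Proposition 2.** *Consider a solution on $[0,T)$, $T\leq\infty$, with admissible data. There is $\delta\in(0,\gamma]$ such that*
$$\int r^{-\delta}\beta^2\,du\lesssim1\quad\text{on every ray }v=\text{const},\tag{15}$$
$$\mathcal E\lesssim u^{-\delta}\quad\text{for }u\geq1,\text{ if }T=\infty,\tag{16}$$
$$|\rho|+\sqrt r\,\alpha\lesssim q:=\min(r,1/v)^{\delta/2}.\tag{17}$$

*Proof. Step 1: rough bounds.* Initially $\alpha$ and $\beta$ are bounded (Appendix B) and are $O(r^{-1/2-\gamma})$ at infinity. By (8),
$$\alpha(u,v)\leq\alpha(-v,v)+\Lambda\int_{-v}^u\frac{\beta(u',v)}{v-u'}\,du' .\tag{18}$$
Since $\int\beta^2du\leq E$, it follows that $\alpha\lesssim1+r^{-1/2}$.

By (7), the flux $\int\beta^2du$ through the part $u\leq-R$ of an ingoing ray is at most the initial energy outside $r=R$. This is $O(R^{-2\gamma})$. Summing (18) over dyadic intervals gives, for fixed $U\geq1$,
$$\alpha\lesssim v^{-1/2-\gamma}\qquad(u\leq U,\ v\geq2U).\tag{19}$$

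*Step 2: two charts.* We use either of the following.

- $(x,y)=(v_0-u,\,v_0-v)$ for a fixed $v_0>0$. Here we set $x_0=\min(1,2v_0)$ and $x_*=\max(0,2v_0-2T)$.
- $(x,y)=(1/u,\,1/v)$, when $T=\infty$. Here we set $x_0=1$ and $x_*=0$.

Put $\hat\alpha=\alpha|dv/dy|^{1/2}$ and $\hat\beta=\beta|du/dx|^{1/2}$. In both charts, Eqs. (7) and (8) read
$$\mathcal E_x=\hat\beta^2,\qquad \mathcal E_y=-\hat\alpha^2,\qquad |\hat\alpha_x|\leq\frac{\Lambda\hat\beta}{x-y},\qquad|\hat\beta_y|\leq\frac{\Lambda\hat\alpha}{x-y}.\tag{20}$$
In the second chart $\hat\beta$ has a locally uniform limit at $y=0$, by (8) and $\int\alpha^2dv\leq E$. For $x_*<s\leq x_0$ define
$$g(s)=\mathcal E|_{x=s,\,y=0},\qquad j(s)=\int_s^{x_0}\hat\beta(x,0)\,\frac{dx}x .$$
Thus $g'(s)=\hat\beta(s,0)^2$.

Follow an ingoing ray with $y\leq x_0/2$ backwards until it meets $x=1$ or $t=0$. By Step 1, $\hat\alpha\lesssim y^{\gamma-1/2}$ at that point, uniformly in $v_0$.

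*Step 3: a recurrence.* Let $x_*<s\leq x_0/4$. Apply Lemma 1 to the triangle $s\leq y<x\leq2s$. In either chart it provides a point $(x_1,y_1)$ with
$$x_1-y_1\geq\lambda x_1/2,\qquad \mathcal E(x_1,y_1)\leq g(2s)/4 .$$
For $y\leq y_1$, let $a(y)$ be the supremum of $\hat\alpha(x,y)$ over $x_1\leq x\leq x_0$, $t\geq0$. The flux bound and (20) show that $a$ is integrable.

In this region $x-y\geq\lambda x/2$. We integrate the last inequality of (20) from $y=0$ and insert the result into the preceding one. This gives
$$a(y)\lesssim y^{\gamma-1/2}+j(x_1)+\frac1{x_1}\int_0^ya(y')\,dy' .$$
Gronwall's inequality yields $a(y)\lesssim y^{\gamma-1/2}+j(s)$. Since
$$g(s)\leq g(x_1)=\mathcal E(x_1,y_1)+\int_0^{y_1}\hat\alpha(x_1,y)^2dy,$$
we obtain
$$g(s)\leq\tfrac14g(2s)+C\left(s^{2\gamma}+s\,j(s)^2\right).\tag{21}$$

*Step 4: summation over scales.* For $s_0>x_*$ and $0<\delta\leq\gamma$, put
$$I=\int_{s_0}^{x_0}s^{-1-\delta}g\,ds,\qquad J=\int_{s_0}^{x_0}s^{-\delta}g'\,ds .$$
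We have $g(x_0)\lesssim x_0$, since either $x_0=1$ or the point $(x_0,0)$ lies on the initial slice. Integration by parts therefore gives $J\leq C+\delta I$. Hardy's inequality gives
$$\int_{s_0}^{x_0}s^{-\delta}j^2ds\leq\frac{4J}{(1-\delta)^2}\leq16J .$$
Now multiply (21) by $s^{-1-\delta}$ and integrate. The range $s\geq x_0/4$ contributes only a constant to $I$, so
$$I\leq\tfrac14\,2^\delta I+C+C\delta I,$$
with $C$ independent of $\delta$, $s_0$ and $v_0$. For small $\delta$ this bounds $I$ and $J$ uniformly.

In the first chart the bound on $J$ is (15), the range $r\geq1/2$ being covered by (7). In the second chart, the bound on $I$ and the monotonicity of $g$ give (16).

*Step 5: pointwise bounds.* For $r\leq1$, Eqs. (15) and (18) give $\alpha\lesssim r^{(\delta-1)/2}$. For large $v$ and finite $T$ we use (19).

If $T=\infty$, the flux through the part $|u|\geq R$ of an ingoing ray is $O(R^{-\delta})$. Splitting (18) at $u'=v/2$ gives
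$$\alpha\lesssim v^{-(1+\delta)/2}+v^{-\delta/2}r^{-1/2}.$$
Since $r\leq v$, this proves (17) for $\alpha$. The bound for $\rho$ follows from (9). ∎

## 5. Global evolution

Proposition 2 gains a power of $r$ over what the energy alone provides. We now show that this gain suffices for uniqueness and global existence.

### 5.1 Local energy estimates

Let $w$ be a $C^1$ solution of $w_{tt}+L_kw=f/\sqrt r$, with $k\geq1$ and $f$ continuous. Then $z=\sqrt r\,w$ obeys
$$z_{tt}-z_{rr}+\frac{cz}{r^2}=f,\qquad c=k^2-\tfrac14>0 .\tag{22}$$
Set $A=|z_v|+|z|/r$, $B=|z_u|+|z|/r$ and $m=\min(r,1/r)^{\delta/8}$. On a time interval $[t_0,t_1]$ define
$$\mathcal N=\sup_t\|w\|_{\mathcal H}^2+\iint\frac mr(A^2+B^2)+\int\sup_u(mA)^2dv,\qquad \mathcal S=\iint\frac rm\,f^2 .$$
Double integrals are taken with $dr\,dt$. For pairs of functions we sum over the components. Note that $\|w\|^2_{\mathcal H}$ is comparable to $\int(A^2+B^2)\,dr$.

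**Lemma 3.** *Let $w$ be bounded in $\mathcal H$. Suppose that either $w_t$ is bounded in $H$, or the data at $t_0$ vanish. Then $\mathcal N\lesssim\|w(t_0)\|^2_{\mathcal H}+\mathcal S$, uniformly in the interval.*

*Proof.* We use a multiplier $h(r)z_r$ of Morawetz type [15]:
$$\partial_t(hz_tz_r)-\tfrac12\partial_r\!\left[h\left(z_t^2+z_r^2-\frac{cz^2}{r^2}\right)\right]+\frac{h'}2(z_t^2+z_r^2)-\frac c2\left(\frac h{r^2}\right)'z^2=hfz_r .\tag{23}$$
Take $m_n=\min(m,nr)$ and $h=\int_0^rm_n\,dr/r$. Uniformly in $n\geq1$ we have $m_n\leq h\lesssim1$ and $hm\lesssim m_n$. As $h=O(r)$ at the axis, the radial boundary terms vanish along suitable sequences $r\to0$ and $r\to\infty$. Hence
$$\iint\frac{m_n}r(A^2+B^2)\lesssim\sup_t\|w\|^2_{\mathcal H}+\iint h|fz_r|,\tag{24}$$
and the left side is finite. We apply Cauchy–Schwarz and let $n\to\infty$. The second term of $\mathcal N$ is then bounded by a multiple of $\sup\|w\|^2_{\mathcal H}+\mathcal S$.

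The multiplier $z_t$ gives
$$\sup_t\|w\|^2_{\mathcal H}\lesssim\|w(t_0)\|^2_{\mathcal H}+\iint|fz_t| .$$
If $w_t$ is bounded in $H$, there is no term from the axis, because $\iint|z_tz_r|/r<\infty$. The two inequalities together bound the first two terms of $\mathcal N$. If instead the data vanish, we extend $w$ by zero, mollify in time with a one-sided kernel, and pass to the limit by Fatou's lemma.

Finally, Eq. (22) gives $|\partial_u(mA)|\lesssim(m/r)(A+B)+m|f|$. We integrate along ingoing rays and use Cauchy–Schwarz with $\int m\,dr/r<\infty$. This bounds the last term. ∎

For small $r_0$ let $\mathcal R=\{r\leq r_0\}\cup\{v\geq1/r_0\}$. Then
$$q\leq m^2\ \text{ everywhere},\qquad q\leq r_0^{\delta/4}m^2\ \text{ in }\mathcal R .\tag{25}$$
Outside $\mathcal R$ both $\alpha$ and $\beta$ are bounded. For $\beta$ and finite $T$, follow the outgoing ray back for a time $\min(t,r_0/2)$. It ends in a fixed compact subset of the domain, and (8) bounds the change of $\beta$.

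Now take $w=Y$, for a solution as in Proposition 2. Eqs. (14) and (17) give
$$|f|\lesssim\frac{|\rho|}r(\alpha+\beta)\lesssim\frac qr(A+B).\tag{26}$$
In (24), the source in $\mathcal R$ is absorbed by the left side if $r_0$ is small. The source outside $\mathcal R$ is bounded by the energy. Thus, on all of $[0,T)$,
$$\iint\frac mr(A^2+B^2)+\iint\frac rm\,f^2\lesssim1\qquad(w=Y).\tag{27}$$

### 5.2 Uniqueness

**Lemma 4.** *Let $Y$ and $Y'$ be solutions with admissible data, and let $w=Y-Y'$ satisfy the hypothesis of Lemma 3 on $[0,t]$. Then*
$$\|w(t)\|_{\mathcal H}\lesssim\|w(0)\|_{\mathcal H}+\sup_{[0,t]}\|w\|_{L^2}.$$
*The constant is independent of $t<T$. If $Y'$ is the time translate of $Y$ by a small $\tau>0$, it is also independent of $\tau$.*

*Proof.* By (27) and Lemma 3, $\mathcal S$ and $\mathcal N$ are finite for $w$. Let $\bar\beta$ be the sum of the functions $\beta$ of the two solutions. Subtracting the two copies of (14) and using (17), we find
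$$|f|\lesssim\frac qr(A+B)+\frac{q\bar\beta A}{\sqrt r}+\frac{\bar\beta|z|}{r^{3/2}} .$$
We estimate the contributions to $\mathcal S$.

Outside $\mathcal R$ we have $|f|\lesssim A+B$. This region contributes at most $C(r_0)\int_0^{\min(t,1/r_0)}\|w\|^2_{\mathcal H}\,dt'$.

In $\mathcal R$ the first two terms contribute $O(r_0^{\delta/2})\,\mathcal N$, by (25) and $\int\bar\beta^2du\lesssim1$.

In $\mathcal R\cap\{r\leq1\}$ the third term contributes at most a multiple of
$$\mathcal N\,\sup_v\int_{\mathcal R\cap\{r\leq1\}} m^{-3}\bar\beta^2du\lesssim r_0^{5\delta/8}\,\mathcal N .$$
Here we used (15) for $r\leq r_0$, and (16) for $r_0\leq r\leq1$, $v\geq1/r_0$. The latter set is empty if $T$ is finite and $r_0$ is small.

For $r\geq1$ we use $z^2\leq2\|w\|_{L^2}\|w_r\|_{L^2}$ and $1/(mr^2)\leq m/r$. By (27), the third term contributes $O(\mathcal N^{1/2}\sup\|w\|_{L^2})$.

We fix $r_0$ small, absorb the terms containing $\mathcal N$ in Lemma 3, and apply Gronwall's inequality. All the bounds used are inherited by time translates. ∎

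For equal data, $\sup_{[0,t]}\|w\|_{L^2}\leq\int_0^t\|w\|_{\mathcal H}\,dt'$. Gronwall's inequality then gives $w=0$, which proves uniqueness.

### 5.3 Existence for all times

Appendix B provides a local solution, which continues as long as its norm in $\mathcal D$ stays bounded. Let $[0,T)$ be its maximal interval.

We apply Lemma 4 to $w=Y(\cdot+\tau)-Y$. Both terms on the right are $O(\tau)$. Letting $\tau\to0$, we find that $Y_t$ is bounded in $H$, hence pointwise, and that $Y_{tt}$ is bounded in $L^2$.

It follows that $|\Psi_-|\lesssim|\Psi_+|+|Y_t|\lesssim q/r+1$. By (26), $|F|\lesssim(q+r)|\rho|/r^2$. Appendix B shows that $\|\rho/r^2\|_{L^2}\lesssim\|L_\kappa\rho\|_{L^2}$. Splitting at a small radius $r_1$, and using (26) and the energy outside it, we obtain
$$\|F\|_{L^2}\lesssim r_1^{\delta/2}\|L_\kappa\rho\|_{L^2}+r_1^{-1}.$$
For small $r_1$, Eq. (13) now bounds $L_\kappa\rho$ and $L_1\chi$ in $L^2$. Hence $T=\infty$. Repeating the argument with $T=\infty$ gives
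$$\sup_{t\geq0}\|(Y,Y_t)\|_{\mathcal D}<\infty .\tag{28}$$

## 6. Return to the Levi-Civita spacetime

We now prove statements (a)–(d).

### 6.1 Komar mass density

By (28) and Appendix B, the quantities $\alpha$, $\beta$ and $|\Theta_r|$ are uniformly bounded. Since $re=\alpha^2+\beta^2$, Eq. (11) gives $|\mu-\mu_K|\lesssim r$.

The components of $\Psi_\pm$ are bounded in $H^1(\mathbb R^2)$, and by (16) they tend to zero locally in $L^2$. Being radial, they tend to zero uniformly on compact subsets of $(0,\infty)$. Together with (11) and the bound at the axis, this proves (a).

### 6.2 The metric

Let $P(u,v)=\int_v^\infty|\Theta_v|\,dv'$. Eq. (17) gives $|\Theta_v|\lesssim(1+v)^{-\delta/4}m^2/r$, hence $P\lesssim(1+v)^{-\delta/4}$.

Thus $\phi$ has a limit along each outgoing ray. The limit is independent of $u$, because $|\phi_u|\leq\beta/\sqrt r$. Rays starting far out on the initial slice show that it is zero. As $\rho$ also tends to zero, $|\phi|+|\rho|\lesssim P$. In particular $X$ is comparable to $r^\kappa$.

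From $d\omega/X=\sinh\rho\,d\theta+d\rho/\cosh\rho$ we obtain $|W_v|\lesssim r^{1-\kappa}|\Theta_v|$, and likewise for $W_u$. The same argument then gives $r^{\kappa-1}|W|\lesssim P$. With (10),
$$\Delta\lesssim P .\tag{29}$$
This and (16) prove (b).

### 6.3 Scattering

Let $Y^{(s)}$ be the linear solution with the data of $Y$ at time $s$. By Lemma 3 and (27),
$$\sup_{t\geq s}\|Y-Y^{(s)}\|^2_{\mathcal H}\lesssim\int_s^\infty\!\!\int\frac rm\,f^2\,dr\,dt\to0\qquad(s\to\infty).$$
The linear evolution conserves an equivalent norm. Hence $Y^{(s)}$ is a Cauchy family, and its limit $Y^+$ satisfies (c).

### 6.4 Decay rates

Smoothness for localized data is shown in Appendix B, and the bounds in (d) in Appendix C.

To see that the exponents are optimal, take $\rho\equiv0$. Then $\phi=\ln(X/r^\kappa)$ solves the linear wave equation in two space dimensions. Let $\phi=0$ initially, and let $\phi_t\geq0$ be a nonzero bump function. Poisson's formula gives, as $u\to\infty$,
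$$\phi\sim c_0(uv)^{-1/2},\qquad \phi_v\sim-\tfrac12c_0\,u^{-1/2}v^{-3/2},\qquad c_0=\int\phi_t\,r\,dr .$$
On the line $v=2u$ this yields $\Delta\gtrsim u^{-1}$ and $\mathcal E\gtrsim u^{-2}$. The theorem is proved.

## 7. Discussion and concluding remarks

The parameter $\mu_K$ was introduced as a convenient label for static metrics. We have shown that it also labels the radiating spacetimes built on them:

i) it is the axis value of the frame independent scalar (5);

ii) it retains this value for all time, whatever the amplitude of the waves;

iii) at fixed $\mu_K$, only Levi-Civita data minimize the relative energy;

iv) every admissible solution tends to the Levi-Civita metric with that $\mu_K$. By time reversal, it also emerges from the same metric in the past.

By (10) and (29), the C-energy $\frac18\ln(g_{rr}g_{ZZ})$ exceeds its background value by $\mathcal E/8+O(P)$. The waves therefore carry exactly the C-energy $E/8$ to null infinity.

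The condition of finite relative energy cannot be dropped. Let $b$ be smooth with compact support in $(0,\infty)$, and take
$$\rho=0,\qquad \phi=-\int_0^\infty b(t-r\cosh s)\,ds .$$
This solves (4) for $r>0$ with Levi-Civita initial data. However, $r\phi_r\to b(t)$ at the axis, so $\kappa$ is replaced by $\kappa+b(t)$, and $E$ is infinite whenever $b(t)\neq0$.

The theorem does not include the endpoint $\mu_K=-1/8$, where estimate (B1) below fails. It also assumes the symmetry (1), so it does not conflict with the unstable $Z$-dependent linear modes reported by Gleiser [11].

## Appendix A: Proof of Lemma 1

Constants here depend only on $\kappa$ and $E$. By scaling and translation we take $a=-3$ and $b=3$. Let $E_*=\mathcal E|_{u=a,\,v=b}$. In the box $|t|\leq2$, $r\leq1$ we have $\mathcal E\leq E_*$, and so $|\rho|+|\chi|\lesssim\sqrt{E_*}$. By (9), we also have $|\rho|\lesssim r\sqrt e$.

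Fix a large integer $n$. Among the annuli $R\leq r\leq2R$ with $R=2^{-i}$, $n<i\leq2n$, there is one on which $\iint re\leq4E_*/n$, the time integral running over $|t|\leq2$.

Choose a product cutoff $\zeta(t,r)$ with values in $[0,1]$. It equals one for $|t|\leq1$, $r\leq R$, and vanishes for $|t|\geq2$ or $r\geq2R$. We may assume $|\zeta_t|+R|\zeta_r|\lesssim1$. Cauchy–Schwarz gives
$$\iint\left(r^2e+r\sqrt{E_*e}\right)\left(|\zeta_t|+|\zeta_r|\right)\lesssim n^{-1/2}E_* .\tag{A1}$$
By (12), the integrations by parts below produce no terms at the axis.

*Kinetic energy.* Multiplying (6) by $4r$ gives
$$r|\Theta_t|^2=\partial_r(r^2e)-\partial_t(r^2\,\Theta_t\cdot\Theta_r)+\kappa S,$$
where $S=2r\tanh\rho\;Q(\rho,\theta)$ has the two expressions
$$S=\partial_r(r\phi_r)-\partial_t(r\phi_t)=2r\tanh\rho\;Q(\rho,\phi)-2\kappa\,\partial_r\ln\cosh\rho .$$
By (A1), the first gives $|\iint\zeta S|\lesssim n^{-1/2}E_*^{1/2}$. The second gives $|\iint\zeta S|\lesssim E_*^{3/2}+n^{-1/2}E_*$. We use the first bound when $E_*\geq n^{-1/2}$ and the second otherwise. In both cases
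$$\iint\zeta r|\Theta_t|^2\lesssim n^{-1/4}E_* .\tag{A2}$$

*Gradient energy.* The equation for $\rho$ and the definition of $\chi$ imply
$$r\left(\rho_r^2+\rho\sinh\rho\cosh\rho\,\theta_r^2\right)=r\left(\rho_t^2+\rho\sinh\rho\cosh\rho\,\theta_t^2\right)+\partial_r(r\rho\rho_r)-\partial_t(r\rho\rho_t),$$
$$r\phi_r\left(\phi_r+\theta_r\sinh^2\!\rho\right)=r\phi_t^2\cosh^2\!\rho+\partial_t(r\chi\phi_r)-\partial_r(r\chi\phi_t).$$
Integrated against $\zeta$, both right sides are $O(n^{-1/4}E_*)$, by (A1) and (A2). Since $\rho\sinh\rho\cosh\rho\geq\sinh^2\rho$, the first identity controls $\rho_r^2+\theta_r^2\sinh^2\rho$. The second then controls $\phi_r^2$, by Cauchy–Schwarz. Therefore
$$\int_{-1}^1\mathcal E(t,R)\,dt\lesssim n^{-1/4}E_* .$$
For a sufficiently large $n=n(\kappa,E)$, some $t\in[-1,1]$ has $\mathcal E(t,R)\leq E_*/4$. The lemma follows with $\lambda=4^{-n}/3$. ∎

## Appendix B: Local existence and smoothness

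The linear part of (13) generates a strongly continuous group on $\mathcal H$, and its generator has domain $\mathcal D$. We show that $F$ takes values in $\mathcal G=H\cap L^2$, which is an algebra because $H\subset L^\infty$.

In the variable $s=\ln r$, the operator $r^2L_\kappa=-\partial_s^2+\kappa^2$ has the Green function $e^{-\kappa|s-s'|}/2\kappa$. Since $\kappa>1$, this kernel and its derivative remain integrable after multiplication by $e^{s'-s}$. The homogeneous solutions $r^{\pm\kappa}$ are excluded by $\rho\in H$. Young's inequality and the equation give
$$\|\rho/r^2\|_{L^2}+\|\rho_r/r\|_{L^2}+\|\rho_{rr}\|_{L^2}\lesssim\|L_\kappa\rho\|_{L^2}.\tag{B1}$$
Hence $\rho/r$, $\rho_r$, $\rho_t$ and $\chi_t$ belong to $\mathcal G$, and $\Theta_r$ is bounded.

Since $p_r=-L_1\chi$, the function $p$ is a radial element of $H^1(\mathbb R^2)$. Such functions belong to $L^4$, are $O(r^{-1/2})$ everywhere, and are $O(|\ln r|^{1/2})$ at the origin. Thus $\alpha$, $\beta$, $A$ and $B$ are bounded, and $A+B\to0$ at the axis.

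Using $|\rho|\lesssim\min(1,r)$, we see that $\rho p$ is bounded. Differentiation then shows that $\rho p$ and $\rho p^2$ belong to $\mathcal G$. Every term of $F$ is a smooth function of $\rho$ times either $\rho p^2$ or a product of two of the elements of $\mathcal G$ listed above. The nonlinearity is therefore a smooth map $\mathcal D\to\mathcal D$, Lipschitz on bounded sets.

The contraction argument of Segal [16] now gives a local solution in $C(\mathcal D)\cap C^1(\mathcal H)$. It depends smoothly on the data and continues while its norm in $\mathcal D$ is bounded.

The second equation (13) says that the one-form $[p\,dt+(\chi_t+\kappa/r)\,dr]/\cosh^2\rho$ is closed. Its primitive $\theta$ gives a $C^1$ solution of (4). The flux $r\,\Theta_t\cdot\Theta_r$ is $O(\sqrt r)$ at the axis, so $E$ is constant.

For localized data and short times, the solution is static near the axis and at large $r$. In between it is a smooth solution of a regular $1+1$ dimensional system. It is therefore initially smooth in $t$ with values in $\mathcal D$. Smooth dependence on the data and time translation invariance propagate this property. The equations then give smoothness in $r>0$.

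## Appendix C: Decay for localized data

We use the notation of Sec. 5.1 with $w=Y$, and a fractional Morawetz multiplier as in Ref. [17]. Fix $1<\nu<2$ and put $V=c/(v-u)^2$. For $u\geq1$ define
$$M(u)=\int_u^\infty\left(v^\nu z_v^2+u^\nu Vz^2\right)dv .$$

*Finiteness.* For sufficiently negative $u$ the solution is static, with $z=O(r^{-1/2})$ and $z_v=O(r^{-3/2})$. On any bounded range of $u$, the function $z$ is bounded because $z_u$ is. Eq. (26) gives $f=O(r^{-3/2})$ there, and integrating (22) in $u$ gives $z_v=O(r^{-3/2})$. Hence $M$ is locally bounded.

*The weighted identity.* Eq. (22) implies
$$\begin{aligned}&\partial_u\left(v^\nu z_v^2+u^\nu Vz^2\right)+\partial_v\left(u^\nu z_u^2+v^\nu Vz^2\right)\\&\qquad+Vz^2\left[2\,\frac{v^\nu-u^\nu}{v-u}-\nu\left(v^{\nu-1}+u^{\nu-1}\right)\right]=\frac f2\left(v^\nu z_v+u^\nu z_u\right).\end{aligned}$$
The bracket is nonnegative, by the concavity of $s^{\nu-1}$. There is no flux through the axis, and the flux at large $v$ has a favourable sign. For $\bar M=\sup_{[U,2U]}M$ we obtain
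$$\bar M\leq M(U)+C\iint_{U\leq u\leq2U}|f|\left(v^\nu|z_v|+u^\nu|z_u|\right).\tag{C1}$$

*Terms with weight $O(U^\nu)$.* Integrate (23) and the energy identity over $\{u\geq U,\ t\leq t_1\}$. Their boundary terms on $u=U$ are $O(A^2)$. In this region $q\leq U^{-\delta/4}m^2$, so for large $U$ the source (26) is absorbed. Letting $t_1\to\infty$ gives
$$\iint_{u\geq U}\frac mr(A^2+B^2)\lesssim\int_{u=U}A^2dv\lesssim U^{-\nu}M(U).$$
Consequently, the $u^\nu$ term of (C1) and the part $v\leq4U$ of the $v^\nu$ term are $O(U^{-\delta/4})\,M(U)$.

*The region $v\geq4U$.* On each outgoing ray, average $z^2$ over $2u\leq v\leq3u$ and then integrate $z_v$. This shows that
$$z^2\lesssim u^{1-\nu}M(u)\qquad(v\geq2u).\tag{C2}$$
By (26), $|f|\lesssim|z|(\alpha+\beta)v^{-3/2}$ in this region. By (7) and (16), $\iint v^{\nu-3}(\alpha^2+\beta^2)\lesssim U^{\nu-2-\delta}$ there. Cauchy–Schwarz bounds the remaining part of (C1) by a multiple of
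$$\left(U^{1-\nu}\bar M\right)^{1/2}\left(U\bar M\right)^{1/2}U^{(\nu-2-\delta)/2}=U^{-\delta/2}\bar M .$$

*Conclusion.* For large $U$ we have shown that $\bar M\leq(1+CU^{-\delta/4})M(U)$. The product of these factors over dyadic $U$ converges, so $M$ is bounded. It follows that $\mathcal E\lesssim\int A^2dv\lesssim u^{-\nu}$.

Next, $P\lesssim\int_v^\infty A\,r^{-1/2}dv'$. For $v\geq2u$, the bound on $M$ and (C2) give $P\lesssim v^{-1/2}u^{(1-\nu)/2}$. For $v\leq2u$, we use Cauchy–Schwarz where $r\geq u^{-2}$ and the boundedness of $A$ where $r\leq u^{-2}$. This gives $P\lesssim u^{-\nu/2}(1+\ln u)^{1/2}$. Taking $\nu$ close to $2$ and using (29) proves the bounds in (d). ∎
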